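\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{question*}{Question}

\newcommand{\cO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}

\title{Countably many curves on an extremal ray}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lesieutre and Ottem found a rational threefold of Picard number nine whose anticanonical divisor is nef and has degree zero on a countably infinite set of curves. We prove that the Picard numbers of smooth projective threefolds with this property are exactly $2,\ldots,9$, and we realize each of them by an explicit rational threefold over $\QQ$. The smallest example is a $\PP^1$-bundle over the plane. In particular, the irreducible curves on a single ray can form a countably infinite set, which answers a question of Lesieutre and Ottem. We also settle their question for cycles of every dimension.
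\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a nef line bundle on a complex projective variety, and call an irreducible curve $C$ \emph{$L$-trivial} if $L\cdot C=0$. A surface carries either finitely many or uncountably many such curves. Answering a question of Totaro \cite{totaro}, Lesieutre and Ottem \cite{LO} showed that a threefold can carry countably infinitely many: this happens for $L=-K_X$ when $X$ is $\PP^3$ blown up in eight very general points. That threefold has Picard number $9$, and the curves they construct lie on infinitely many different rays. They asked the following \cite[\S5.2]{LO}:

\begin{question*}
Is there a smooth projective variety $X$ with a ray in $N_1(X)_\RR$ such that the irreducible curves with class on that ray form a countably infinite set?
\end{question*}

The answer is yes, since the theorem of \cite{LO} already holds in Picard number two, where all the $K_X$-trivial curves are numerically proportional. In fact we find all the Picard numbers for which it holds.

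\begin{theorem}\label{main}
There is a smooth projective threefold $X$ of Picard number $\rho$, with $-K_X$ nef and with a countably infinite set of $K_X$-trivial curves, if and only if
\[
2\le \rho\le 9 .
\]
For each such $\rho$ one can take $X$ rational and defined over $\QQ$. For $\rho=2$ one can take $X$ to be a $\PP^1$-bundle over $\PP^2$.
\end{theorem}

For arbitrary nef line bundles there is no upper bound on the Picard number:

\begin{corollary}\label{alldim}
For every $n\ge 3$ and $\rho\ge 2$ there is a smooth projective rational $n$-fold of Picard number $\rho$ with a nef line bundle $L$ whose set of $L$-trivial curves is countably infinite. If $n\ge 4$, then $L$ can be chosen big.
\end{corollary}

All three inequalities are sharp. Surfaces were discussed above, in Picard number one a nef line bundle is ample or numerically trivial, and big line bundles on threefolds are ruled out in \cite[Remark 9]{LO}. The question above can now be answered for cycles of any dimension.

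\begin{corollary}\label{cycles}
Let $1\le k\le n-1$. There is a smooth projective $n$-fold $W$ with a ray in $N_k(W)_\RR$ such that the irreducible $k$-dimensional subvarieties with class on that ray form a countably infinite set, if and only if $k\le n-2$.
\end{corollary}

In the examples proving Corollary \ref{alldim}, as in the higher-dimensional examples of \cite{LO}, the $L$-trivial curves all lie in one threefold. If rationality is not required, they can be spread over the whole variety.

\begin{theorem}\label{dense}
For every $n\ge 3$ there is a smooth projective $n$-fold of Picard number two with a nef line bundle $L$ such that the $L$-trivial curves form a countably infinite set, are smooth and pairwise disjoint, and have dense union in the classical topology.
\end{theorem}

Threefolds with nef anticanonical divisor were studied by Bauer and Peternell \cite{BP} and by Xie \cite{xie}, and the upper bound in Theorem \ref{main} rests on their work. Our threefolds belong to the second family in \cite[Theorem 1.1]{xie}; the contribution here is the analysis of their $K_X$-trivial curves. The idea of looking for these curves among the $(-2)$-curves of a half-anticanonical pencil is taken from \cite{LO}. There, infinitely many are produced by Cremona transformations. We use instead the classical criterion for the existence of $(-2)$-curves by restriction to an anticanonical curve (see for instance \cite{looijenga}). Theorem \ref{dense} is independent of the rest, and is deduced from known results on heights and Mordell--Weil groups.

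We work over $\CC$. Curves are irreducible, and $\PP(V)$ is the space of one-dimensional quotients of $V$.

\section{The rational threefolds}\label{construction}

Fix $2\le\rho\le 9$, and put $m=\rho-2$ and $d=9-m\ge 2$. Let $B\subset\PP^2$ be the elliptic curve
\[
y^2=x^3-x+1
\]
with origin $o$ at infinity, and let $p=(0,1)$. Since $2p=(1/4,-7/8)$ is not integral, $p$ has infinite order by the Nagell--Lutz theorem. For a line bundle $M$ on $B$, let $\sigma(M)\in B$ be the sum, in the group law, of a divisor representing $M$. Thus $M$ is trivial exactly when $\deg M=0$ and $\sigma(M)=0$.

Let $Y$ be the blow-up of $\PP^2$ at the $m$ points $p,2p,\ldots,mp$. Write $h$ for the pullback of a line and $f_1,\ldots,f_m$ for the exceptional classes. The strict transform of $B$, which we still call $B$, is anticanonical and has self-intersection $d$.

Choose a rational function $g$ on $B$, defined over $\QQ$, whose poles are a simple pole at $p$ and a pole of order $d-1$ at $o$. For $d=2$ take $(y+1)/x$, and for $d\ge3$ add to this a monomial in $x,y$ with a pole of order $d-1$ at $o$. For example, when $\rho=2$ we have $Y=\PP^2$ and may take
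\[
g=x^4+\frac{y+1}{x}.
\]
View $g$ as a map $B\to\PP^1$ of degree $d$, and set $A=g^*\cO(1)$ and $N=\cO_Y(B)|_B\otimes A^{-1}$. Then $N$ has degree zero and
\begin{equation}\label{sigmaN}
\sigma(N)=-(s+1)p,\qquad\text{where } s=m(m+1)/2 .
\end{equation}
In particular $N$ has infinite order.

The sections $1,g$ generate $A$, so we can define a rank two vector bundle $V$ on $Y$ by the elementary transformation
\[
0\to V^\vee\to\cO_Y^{\oplus 2}\xrightarrow{(1,g)} A\to 0 .
\]
We have $\det V=\cO_Y(B)=\cO_Y(-K_Y)$, and the dual sequence is
\begin{equation}\label{dual}
0\to\cO_Y^{\oplus 2}\xrightarrow{(s_0,s_1)} V\to N\to 0 .
\end{equation}

Our threefold is $X=\PP(V)$. It is smooth, rational, defined over $\QQ$, and has Picard number $m+2=\rho$. If $D$ is the tautological class, then $-K_X=2D$. For $t\in\PP^1$, let $S_t\in|D|$ be the divisor of $s_0+ts_1$ (of $s_1$, if $t=\infty$).

\begin{lemma}\label{pencil}
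The base scheme of the pencil $\{S_t\}$ maps isomorphically onto $B\subset Y$, and $D$ restricts to $N$ on it. The map $S_t\to Y$ is the blow-up of the subscheme $g^{-1}(t)\subset B$.
\end{lemma}

\begin{proof}
By \eqref{dual} the base scheme is $\PP(N)\subset\PP(V)$, which gives the first statement. Away from $B$ the sections $s_0,s_1$ form a frame, so $S_t\to Y$ is an isomorphism there. Near a point of $B$, change the coordinate on $\PP^1$ so that $g$ is regular, extend $g$ to a local function $\tilde g$ on $Y$, and let $b$ be a local equation of $B$. Then $V^\vee$ has the frame $(b,0),(-\tilde g,1)$. In the dual frame, $s_0=(b,-\tilde g)$ and $s_1=(0,1)$. So $S_\infty$ is locally a section of $X\to Y$, and for $t\ne\infty$ the surface $S_t$ has the equation
\[
bz_0+(t-\tilde g)z_1=0
\]
in fiber coordinates $[z_0:z_1]$. This is the blow-up of the ideal $(b,t-\tilde g)$.
\end{proof}

We identify the base curve with $B$. Each $S_t$ is an integral rational surface. It contains the smooth curve $B$ as a Cartier divisor with normal bundle $N$, so it is smooth along $B$. By adjunction, $-K_{S_t}=D|_{S_t}=B$. Since $D\cdot B=0$, the divisor $D$ is nef, and hence so is $-K_X$.

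Suppose that $C\neq B$ is a $K_X$-trivial curve. A member of the pencil either contains $C$ or is disjoint from it, and both cases occur. Hence $C$ lies in some $S_t$ and misses $B$. Conversely, a curve in $S_t$ that misses $B$ has degree zero on $D$. Thus
\begin{equation}\label{description}
\{K_X\text{-trivial curves}\}=\{B\}\ \sqcup\ \bigsqcup_{t\in\PP^1}\{\text{curves in $S_t$ disjoint from $B$}\}.
\end{equation}
The sets on the right are controlled by the following standard lemma.

\begin{lemma}\label{surface}
Let $S$ be a smooth projective rational surface, and let $B\subset S$ be a smooth curve whose normal bundle has degree zero and infinite order.
\begin{enumerate}
\item Only finitely many curves on $S$ are disjoint from $B$.
\item Suppose that $B\in\lvert-K_S\rvert$. Then every curve disjoint from $B$ is a smooth rational curve of self-intersection $-2$. Such a curve exists if and only if some $r\in\Pic(S)$ satisfies $r^2=-2$ and $r|_B\cong\cO_B$.
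\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be an integral combination of curves disjoint from $B$, and suppose that $Z^2\ge0$. By the Hodge index theorem $Z\equiv aB$ for some $a\in\QQ$, and so $Z\sim_\QQ aB$ because $S$ is rational. Restricting to $B$ gives $a=0$. Hence the curves disjoint from $B$ span a negative definite lattice. They are linearly independent: if $Z_1\equiv Z_2$ are effective combinations with no common component, then $Z_1^2=Z_1\cdot Z_2\ge0$, so $Z_1=Z_2=0$. This proves (1).

Now let $B$ be anticanonical. A curve $C$ disjoint from $B$ has $C^2<0$ and $K_S\cdot C=0$, so it is a $(-2)$-curve by adjunction, and we may take $r=[C]$. Conversely, let $r$ be as in (2). Then $r\cdot K_S=0$, and Riemann--Roch gives $\chi(r+K_S)=0$. Suppose that neither $r$ nor $-r$ is effective. Then $h^0(r+K_S)=h^2(r+K_S)=0$, and hence $h^1(r+K_S)=0$. So $H^0(S,r)\to H^0(B,\cO_B)$ is surjective, a contradiction. Thus there is an effective divisor of class $\pm r$. All its components are orthogonal to the nef curve $B$, and one of them is different from $B$ because $r^2\ne0$. This component is disjoint from $B$.
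\end{proof}

Applying (1) to a resolution, we see that each $S_t$, smooth or not, contains only finitely many $K_X$-trivial curves. It remains to count the values of $t$ that contribute to \eqref{description}.

\section{Monodromy}\label{monodromy}

Let $T\to\PP^1$ be the Galois closure of $g$, where $T$ is a smooth connected projective curve. It comes with morphisms $x_1,\ldots,x_d:T\to B$, permuted by the Galois group. If $\tau\in T$ lies over a point $t$ which is not a branch point of $g$, then $S_t$ is the blow-up of $Y$ at the distinct points $x_1(\tau),\ldots,x_d(\tau)$. Let $e_1,\ldots,e_d$ be the exceptional classes. Every class on $S_t$ has the form $r=M+\sum a_ie_i$ with $M\in\Pic(Y)$, and
\begin{equation}\label{period}
\sigma(r|_B)=\sigma(M|_B)+\sum a_ix_i(\tau).
\end{equation}

\begin{lemma}\label{constant}
For $a\in\ZZ^d$, the morphism $\sum a_ix_i:T\to B$ is constant if and only if $a_1=\cdots=a_d$.
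\end{lemma}

\begin{proof}
Let $\omega$ be a nonzero holomorphic $1$-form on $B$. The morphism is constant exactly when $\sum a_ix_i^*\omega=0$. This equation defines a subspace $U\subset\QQ^d$ which is stable under the Galois group. It contains $(1,\ldots,1)$, as the fibers of $g$ are linearly equivalent, and it does not contain $(1,0,\ldots,0)$.

The Galois group is transitive, and the monodromy around $\infty$ fixes one sheet and permutes the other $d-1$ cyclically. So the group is doubly transitive, and its representation on $\QQ^d/\QQ(1,\ldots,1)$ is irreducible. Therefore $U=\QQ(1,\ldots,1)$.
\end{proof}

\begin{lemma}\label{atmost}
For all $t$ outside a countable set, every curve in $S_t$ meets $B$.
\end{lemma}

\begin{proof}
If the $a_i$ are not all equal, then by Lemma \ref{constant} the right side of \eqref{period} vanishes at only finitely many $\tau$. As $M$ and $a$ vary, this gives countably many values of $t$. Discard these values and the branch points of $g$.

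Suppose that for a remaining $t$ some curve in $S_t$ misses $B$. Its class $r$ satisfies $r^2=-2$ and $r|_B\cong\cO_B$, so its coefficients $a_i$ are all equal. Since $K_{S_t}=K_Y+\sum e_i$, we can write
\[
r=M'+aK_{S_t},\qquad M'\in\Pic(Y),\quad a\in\ZZ .
\]
From $K_{S_t}^2=r\cdot K_{S_t}=0$ we get $M'\cdot K_Y=0$ and $M'^2=-2$. For $Y=\PP^2$ this is already impossible. In general $m\le7$, so $M'$ is a root of the lattice $E_7$. Up to sign, it is therefore one of
\[
f_i-f_j,\qquad h-f_i-f_j-f_k,\qquad 2h-f_{i_1}-\cdots-f_{i_6},
\]
with distinct indices. As $\sigma(h|_B)=0$ and $\sigma(f_i|_B)=ip$, in each case $\sigma(M'|_B)=cp$ with $0<|c|\le s$. By \eqref{sigmaN},
\[
\sigma(r|_B)=\bigl(c+a(s+1)\bigr)p\neq0,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{atleast}
For infinitely many $t$, some curve in $S_t$ is disjoint from $B$.
\end{lemma}

\begin{proof}
By Lemma \ref{constant}, the morphism $x_1-x_2:T\to B$ is surjective. For each $k\ge1$ choose $\tau_k\in T$ with
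\[
x_1(\tau_k)-x_2(\tau_k)=-k\,\sigma(N).
\]
These points are distinct because $N$ has infinite order, so their images $t_k\in\PP^1$ form an infinite set. Whenever $t_k$ is not a branch point, the class $r=e_1-e_2+kB$ on $S_{t_k}$ has $r^2=-2$ and $r|_B\cong\cO_B$. Now apply Lemma \ref{surface}(2).
\end{proof}

\section{Bounding the Picard number}

We now turn to arbitrary threefolds. The first step is to show that every example has even canonical class. We use the following results, in which $X$ is a smooth projective threefold with $-K_X$ nef.

\begin{itemize}
\item[(A)] The Albanese map of $X$ is a locally constant fibration. That is, $X\cong(\CC^q\times F)/\Lambda$, where $\CC^q/\Lambda$ is the Albanese variety and $\Lambda$ acts on $F$ through a homomorphism to $\Aut(F)$. See \cite{cao} and \cite[Theorem A]{wang}.
\item[(B)] If $K_X\not\equiv0$ and every finite \'etale cover of $X$ has irregularity zero, then either $X$ is rationally connected, or a finite \'etale cover of $X$ is the product of $\PP^1$ and a K3 surface \cite[Theorem 3.1]{BP}.
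\item[(C)] If $X$ is rationally connected and $K_X^2\equiv0$, then $-K_X$ is semiample \cite[Corollary 2.4]{BP}.
\item[(D)] Suppose that $X$ is rationally connected and not covered by $K_X$-trivial curves, that $K_X^3=0$, and that $K_X^2\not\equiv0$. If $\lvert-K_X\rvert$ has no fixed divisor, then $K_X$ is divisible by $2$ in $\Pic(X)$. Otherwise there is a finite sequence of flops $X\dashrightarrow X'$ such that $X'$ is smooth, $-K_{X'}$ is nef, and the mobile part of $\lvert-K_{X'}\rvert$ is base-point-free and induces a fibration $X'\to\PP^1$ \cite[Theorems 1.1 and 1.2]{xie}.
\end{itemize}

\begin{lemma}\label{index}
Let $X$ be a smooth projective threefold with $-K_X$ nef and with a countably infinite set of $K_X$-trivial curves. Then $X$ is rationally connected and $K_X$ is divisible by $2$ in $\Pic(X)$.
\end{lemma}

\begin{proof}
By the dichotomy for surfaces, applied on a resolution, each surface in $X$ contains only finitely many $K_X$-trivial curves. So these curves are Zariski dense. It follows that $-K_X$ is not big: if it were the sum of an ample and an effective $\QQ$-divisor, they would all lie in the effective part. Hence $K_X^3=0$. Being countable in number, the curves do not cover $X$. In particular $K_X\not\equiv0$, and $-K_X$ is not semiample.

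We claim that $X$ has no nonzero vector field. Suppose that $G=\Aut^0(X)$ is nontrivial. As $G$ is connected and there are only countably many $K_X$-trivial curves, it preserves each of them. By their density, the general $G$-orbit has dimension one. So there is a dense open set $U\subset X$ such that the closures $\overline{Gx}$, for $x\in U$, form a flat family of curves. Some $K_X$-trivial curve meets $U$ and is therefore a member of this family. Then all members are $K_X$-trivial, a contradiction.

Connected finite \'etale covers of $X$ satisfy the hypotheses of the lemma, so they have no nonzero vector fields either. By (A) they have irregularity zero, since translations of $\CC^q$ act on $(\CC^q\times F)/\Lambda$. None of them is a product with $\PP^1$. Thus $X$ is rationally connected by (B), and $K_X^2\not\equiv0$ by (C).

It remains to exclude the second case of (D). In that case, write $L'=-K_{X'}\sim Z+aP$, where $Z$ is the fixed part, $P$ is a general fiber and $a>0$. The pullbacks of $K_X$ and $K_{X'}$ to a common resolution agree, so $L'^3=0$. Since $L'$ is nef, this forces $L'^2\cdot P=0$. Then $L'|_P\sim Z|_P$ is nef and effective (possibly zero) with square zero, so $P$ contains an $L'$-trivial curve. As $P$ varies we obtain uncountably many such curves. The map $X'\dashrightarrow X$ is an isomorphism away from finitely many curves and preserves the canonical degree of all the others. So $X$ has uncountably many $K_X$-trivial curves, a contradiction.
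\end{proof}

The second step goes through the extremal contractions of a threefold with even canonical class, as in \cite[\S3]{xie}.

\begin{lemma}\label{bound}
Let $X$ be a smooth projective rationally connected threefold with $-K_X\sim2D$ for a nef divisor $D$. If the set of $D$-trivial curves is at most countable, then $\rho(X)+D^3\le9$.
\end{lemma}

\begin{proof}
We use induction on $\rho(X)$. Since $K_X$ is not nef, there is a contraction $\varphi:X\to Y$ of a $K_X$-negative extremal ray. No curve on $X$ has anticanonical degree one, so Mori's classification \cite[Theorems 3.3 and 3.5]{mori} leaves four possibilities.

If $Y$ is a point, then $X$ is a Fano threefold of Picard number one. So $(-K_X)^3\le64$ (see \cite{IP}), that is, $D^3\le8$.

If $Y$ is a curve, then $Y=\PP^1$ and $\rho(X)=2$. The general fiber is a del Pezzo surface with even canonical class, so $\varphi$ is a quadric fibration. Let $e$ be the degree of the rank four bundle $\mathcal E=\varphi_*\cO_X(D)$. Then $X\subset\PP(\mathcal E)$ is defined by a section of $\operatorname{Sym}^2\mathcal E\otimes\cO(a)$, and adjunction gives $a=2-e$. The discriminant is a nonzero section of a line bundle of degree $2e+4a=8-2e$. Hence $e\le4$ and $D^3=2e+a=e+2\le6$.

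If $Y$ is a surface, then it is smooth and rational, and $\varphi$ is a conic bundle without degenerate fibers. So $X=\PP(\mathcal E)$ with $\mathcal E=\varphi_*\cO_X(D)$ of rank two and $\det\mathcal E=\cO_Y(-K_Y)$. We have
\[
\rho(X)+D^3=(11-K_Y^2)+(K_Y^2-c_2(\mathcal E))=11-c_2(\mathcal E).
\]
A nonzero map $\mathcal E\to\cO_Y$ would give a quotient line bundle of degree at most zero on a general very ample curve in $Y$, and hence uncountably many $D$-trivial curves. So $H^0(\mathcal E^\vee)=0$. As $\mathcal E(K_Y)\cong\mathcal E^\vee$, Serre duality gives $H^2(\mathcal E^\vee)=0$ as well. By Riemann--Roch, $2-c_2(\mathcal E)=\chi(\mathcal E^\vee)\le0$, which is the required inequality.

Finally, if $\varphi$ is birational, then it is the blow-up of a point on a smooth threefold $Y$, with exceptional divisor $E$. Put $D'=\varphi_*D$, so that $-K_Y\sim2D'$ and $\varphi^*D'=D+E$. For a curve $C'\subset Y$ with strict transform $C$ we have $D'\cdot C'\ge D\cdot C\ge0$. So $Y$ satisfies the hypotheses of the lemma. Since $\rho(Y)=\rho(X)-1$ and $D'^3=D^3+1$, we conclude by induction.
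\end{proof}

\section{Proof of Theorem \ref{main}}

For $2\le\rho\le9$, the threefold of Section \ref{construction} is rational, is defined over $\QQ$, and has Picard number $\rho$ and nef anticanonical divisor. Each set in the union \eqref{description} is finite, and by Lemmas \ref{atmost} and \ref{atleast} it is nonempty for a countably infinite set of $t$. So the set of $K_X$-trivial curves is countably infinite.

Conversely, let $X$ be any smooth projective threefold with $-K_X$ nef and with a countably infinite set of $K_X$-trivial curves. Then $-K_X$ is neither ample nor numerically trivial, so $\rho(X)\ge2$. Lemmas \ref{index} and \ref{bound} give $\rho(X)\le9$. This proves Theorem \ref{main}. \qed

\medskip

To raise the dimension we add ample summands, a variant of the device used in \cite[Corollary 3]{LO}. Doing so over $\PP^2$ keeps the Picard number equal to two.

\begin{proof}[Proof of Corollary \ref{alldim}]
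Let $V$ be the bundle on $\PP^2$ from Section \ref{construction}, and put
\[
X_n=\PP\bigl(V\oplus\cO_{\PP^2}(1)^{\oplus(n-3)}\bigr).
\]
This is a smooth rational $n$-fold of Picard number two. Its tautological class $L$ is nef, because each summand is nef. Let $H$ be the pullback of a line. The summands $\cO(1)$ define effective divisors $Z_1,\ldots,Z_{n-3}$ of class $L-H$ whose intersection is $X=\PP(V)$, and $L|_X=D$.

An $L$-trivial curve $C$ is not contained in a fiber, so $H\cdot C>0$. Then $Z_j\cdot C<0$ for all $j$, and $C\subset X$. So the $L$-trivial curves are exactly the $K_X$-trivial curves of $X$. If $n\ge4$, then $2L\sim(L+H)+Z_1$ is big, as $L+H$ is ample.

For $\rho>2$, choose a finite morphism to $\PP^2$ from a smooth projective rational surface of Picard number $\rho-1$, and pull back the projective bundle. The result is a smooth rational $n$-fold of Picard number $\rho$, finite over $X_n$, and the pullback of $L$ has the required properties.
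\end{proof}

\begin{proof}[Proof of Corollary \ref{cycles}]
Suppose that $k\le n-2$. Since $X_{n-k+1}$ has Picard number two, its $L$-trivial curves are exactly the curves on the ray spanned by $[B]$. This settles the case $k=1$. For $k\ge2$, take $W=X_{n-k+1}\times\PP^{k-1}$ and the ray spanned by $[B\times\PP^{k-1}]$. It contains $[C\times\PP^{k-1}]$ for every $L$-trivial curve $C$. Conversely, let $Z$ be an irreducible subvariety on this ray, and let $P,Q$ be pullbacks of ample classes from the two factors. Then $P^2\cdot(P+Q)^{k-2}\cdot Z=0$, so the image of $Z$ in the first factor has dimension at most one. Hence $Z=C\times\PP^{k-1}$ for a curve $C$, and $L\cdot Q^{k-1}\cdot Z=0$ shows that $C$ is $L$-trivial.

Now let $k=n-1$, and suppose that the prime divisors on some ray form a countably infinite set. Choose a finitely generated field $K\subset\CC$ over which $W$ and one of these divisors are defined. The set is stable under $\Aut(\CC/K)$. Each orbit is countable, hence finite, because a point of the Hilbert scheme that is not algebraic over $K$ has an uncountable orbit. The orbit sums are infinitely many divisors over $K$ without common components.

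The group $\Pic(W_K)$ is finitely generated, by the theorems of N\'eron--Severi and Mordell--Weil--N\'eron \cite[Chapter 6]{lang}. So there are linearly equivalent nonzero effective divisors $Z_0\sim Z_\infty$ on our ray with no common component. Resolve the pencil that they span and take its Stein factorization. The general fibers map to uncountably many prime divisors on $W$, all numerically equivalent, and a general member of the pencil is a sum of such divisors. They therefore lie on the ray, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{dense}}

Let $\mathcal M$ be the moduli space of principally polarized abelian varieties of dimension $n-1$ with symplectic level $3$ structure, and let $\mathcal A\to\mathcal M$ be the universal family. The variety $\mathcal M$ is smooth and connected, and the boundary of its Satake compactification $\overline{\mathcal M}$ has codimension $n-1\ge2$. Choose a finite surjective morphism from $\overline{\mathcal M}$ to a projective space, and let $\Gamma$ be the preimage of a very general conic. Then $\Gamma$ is a smooth projective curve contained in $\mathcal M$. Our variety is $W=\mathcal A|_\Gamma$, a smooth projective $n$-fold.

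By the Lefschetz theorem for quasi-projective varieties \cite[Part II, \S1.2]{GM}, the curve $\Gamma$ is connected and $\pi_1(\Gamma)\to\pi_1(\mathcal M)$ is surjective. So the monodromy group of $W\to\Gamma$ has finite index in $\operatorname{Sp}_{2n-2}(\ZZ)$.

We first compute the Picard number. Graber and Starr \cite{GS} proved the following: for an abelian scheme over a smooth complex quasi-projective variety of dimension at least two, equipped with a dominant generically finite morphism to a projective space, restriction to the preimage of a very general conic is bijective on sections. Silverberg \cite{silverberg} proved that $\mathcal A\to\mathcal M$ has only finitely many sections. Hence the generic fiber $W_\eta$, which is isomorphic to its dual, has finitely many $\CC(\Gamma)$-points, and $\Pic^0(W_\eta)$ is finite. The quotient $\Pic(W_\eta)/\Pic^0(W_\eta)$ embeds in the monodromy invariants of the second cohomology of a fiber, which have rank one. All fibers of $W\to\Gamma$ are integral, so $\Pic(W_\eta)=\Pic(W)/\Pic(\Gamma)$. Thus $\rho(W)=2$.

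Let $L$ be a relatively ample symmetric line bundle on $W$ which is trivial on the zero section, so that $[k]^*L\cong L^{\otimes k^2}$ for all $k$. Such a bundle is known to be nef (see \cite[Lemma 4.1]{XY}). Indeed, if $F$ is a fiber and $L+cF$ is ample, then so is its pullback $k^2L+cF$, and we may divide by $k^2$ and let $k\to\infty$.

Curves in fibers have positive degree on $L$. Any other curve $C$ corresponds to a closed point of $W_\eta$, whose N\'eron--Tate height is $(L\cdot C)/\deg(C/\Gamma)$. No finite-index subgroup of the monodromy group fixes a nonzero vector, so $W_\eta$ has trivial $\CC$-trace over every finite extension of $\CC(\Gamma)$. Under this condition the points of height zero are exactly the torsion points \cite[Chapter 6, Theorem 5.4]{lang}.

The $L$-trivial curves are therefore the components of the subschemes $W[k]$, for $k\ge1$. These subschemes are finite \'etale over $\Gamma$, and any two lie in a third. So the curves are smooth, pairwise disjoint and countably infinite in number. Their union is dense in every fiber, and hence in $W$. \qed

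\section{Remarks}

\subsection{The blow-up of $\PP^3$ at eight points}
The argument of Lemma \ref{atleast} shows that the threefold of \cite{LO} also has a ray as in the question. There the half-anticanonical pencil consists of quadrics blown up at the eight points, and its base curve is an elliptic quartic $B$. The normal bundle $N$ of $B$ in these surfaces has infinite order.

Given $k\ge1$, choose $\lambda\in\Pic^2(B)$ with $\lambda^{\otimes2}\cong\cO_B(1)\otimes N^{-k}$. The secant lines spanned by the members of $|\lambda|$ form one ruling $\ell_1$ of a smooth quadric through $B$. Let $\ell_2$ be the other ruling, and let $S$ be the blown-up quadric. The class $r=\ell_1-\ell_2+kB$ has square $-2$ and is trivial on $B$. Since the eight points are very general, the kernel of $\Pic(S)\to\Pic(B)$ has rank at most one. So the curve given by Lemma \ref{surface} has class $\pm r$, and the sign is positive because $r$ has degree $4k$ in $\PP^3$. In the threefold, this curve has class $k[B]$. Cremona transformations fix $[B]$, so these curves lie outside the Weyl orbit of a line described in \cite[Remark 8]{LO}.

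\subsection{A question}
Corollary \ref{alldim} gives the full range of dimensions and Picard numbers for arbitrary nef line bundles. For the anticanonical bundle, Theorem \ref{main} does so only in dimension three, and we have not been able to decide the following.

\begin{question*}
Is there a smooth projective variety $X$ of dimension $n\ge4$ with $-K_X$ nef and with a countably infinite set of $K_X$-trivial curves?
\end{question*}

An example would have to look quite different from the threefolds of Section \ref{construction}, on which all but finitely many of these curves are smooth and rational. A $K_X$-trivial rational curve on a smooth $n$-fold moves in a family of dimension at least $n-3$, so for $n\ge4$ none of the curves could be rational.

\begin{thebibliography}{99}

\bibitem{BP}
Thomas Bauer and Thomas Peternell, \emph{Nef reduction and anticanonical bundles}, Asian J. Math. \textbf{8} (2004), 315--352. Numbering as in arXiv:math/0310484.

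\bibitem{cao}
Junyan Cao, \emph{Albanese maps of projective manifolds with nef anticanonical bundles}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52} (2019), 1137--1154.

\bibitem{GM}
Mark Goresky and Robert MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem{GS}
Tom Graber and Jason Starr, \emph{Restriction of sections for families of abelian varieties}, A celebration of algebraic geometry, Clay Math. Proc., vol.~18, Amer. Math. Soc., 2013, 311--327.

\bibitem{IP}
Vasily Iskovskikh and Yuri Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci., vol.~47, Springer, 1999.

\bibitem{lang}
Serge Lang, \emph{Fundamentals of Diophantine geometry}, Springer, 1983.

\bibitem{LO}
John Lesieutre and John Christian Ottem, \emph{Curves disjoint from a nef divisor}, Michigan Math. J. \textbf{65} (2016), 321--332. Numbering as in arXiv:1410.4467.

\bibitem{looijenga}
Eduard Looijenga, \emph{Rational surfaces with an anti-canonical cycle}, Ann. of Math. \textbf{114} (1981), 267--322.

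\bibitem{mori}
Shigefumi Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. \textbf{116} (1982), 133--176.

\bibitem{silverberg}
Alice Silverberg, \emph{Mordell--Weil groups of generic abelian varieties}, Invent. Math. \textbf{81} (1985), 71--106.

\bibitem{totaro}
Burt Totaro, \emph{Moving codimension-one subvarieties over finite fields}, Amer. J. Math. \textbf{131} (2009), 1815--1833.

\bibitem{wang}
Juanyong Wang, \emph{Structure of projective varieties with nef anticanonical divisors: the case of log terminal singularities}, Math. Ann. \textbf{384} (2022).

\bibitem{XY}
Junyi Xie and Xinyi Yuan, \emph{Geometric Bogomolov conjecture in arbitrary characteristics}, Invent. Math. \textbf{229} (2022), 607--637. Numbering as in arXiv:2108.09722.

\bibitem{xie}
Zhixin Xie, \emph{Rationally connected threefolds with nef and bad anticanonical divisor}, Ann. Inst. Fourier \textbf{74} (2024). Numbering as in arXiv:2006.08234.

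\end{thebibliography}
\end{document}
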